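\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem}{Theorem}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title{Martin's Axiom and a $\Delta^2_1$ well-ordering of the reals by a finite support iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Abraham and Shelah: if $\kappa$ is inaccessible and GCH holds below $\kappa$, then some cofinality preserving extension satisfies $\mathrm{MA}+2^{\aleph_0}=\kappa$ and has a $\Delta^2_1$ well-ordering of the reals. No mixed support iteration is needed.
\end{abstract}

\section{Introduction}

Our purpose is to simplify the construction, due to Abraham and Shelah \cite{AS96}, of a model of Martin's Axiom (MA) with a weakly inaccessible continuum and a $\Delta^2_1$ well-ordering of the reals. We show that, once the ground model has been prepared by means of a product, the ordinary c.c.c.\ iteration for MA can produce the well-ordering as well.

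We recall the terminology. Reals are members of $2^\omega$. A relation on the reals is $\Sigma^2_1$ if it is defined over $\langle H(\aleph_1),\in\rangle$ by a formula $\exists X\,\varphi$, where $X$ ranges over subsets of $H(\aleph_1)$ and $\varphi$ is first-order. It is $\Pi^2_1$ if it is so defined by a formula $\forall X\,\varphi$, and $\Delta^2_1$ if it is both. No parameters are allowed.

The subject starts with Woodin's theorem that CH and a measurable Woodin cardinal exclude a $\Sigma^2_1$ well-ordering of the reals. Woodin and Solovay each showed that such a well-ordering can be added by a small forcing if CH is given up, and that MA for $\sigma$-centered posets can hold at the same time. The continuum is a former inaccessible in Woodin's model and $\aleph_2$ in Solovay's. (These results are reported in \cite{AS96,AS02}.) Abraham and Shelah obtained full MA, in the first case in \cite{AS96}, and in the second, by a proper iteration, in \cite{AS02}.

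The forcing of \cite{AS96} interleaves c.c.c.\ posets with highly closed posets, and most of that paper goes into controlling the mixture. It takes pure extensions, a substitute for the c.c.c., an approximation lemma, and an inductive factor analysis of the iteration. Here all the closed forcing comes first, so that these arguments disappear and cofinalities are preserved for textbook reasons. The one poset that has to be analyzed is handled by a $\Delta$-system argument.

Several ideas are borrowed. From \cite{AS96} we take the recording of a bit by adding, or not adding, $\lambda^{++}$ subsets to $\lambda$. We read the bit differently, by a fact of the kind found in Baumgartner \cite{Ba}. The plan of first making a stock of generic objects definable, and then using them up in a c.c.c.\ iteration, is that of Fischer, Friedman and Zdomskyy \cite{FFZ}, who work over $L$ with Suslin trees (see also Hoffelner \cite{Ho}). Our objects are colorings of pairs, familiar from the examples of c.c.c.\ posets whose product is not c.c.c.\ (Galvin \cite{Ga}, Roitman \cite{Ro}). Keeping only the part of an Easton generic that is selected by generic reals is a device of Caicedo \cite{Ca}. The reduction to $\Sigma^2_1$ by almost disjoint coding is Solovay's trick, as described in \cite{AS96,AS02}.

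Here is the statement to be proved.

\begin{theorem}[Abraham and Shelah]
Suppose that $\kappa$ is inaccessible and that GCH holds below $\kappa$. Then some forcing extension has the same cofinalities as the ground model and satisfies:
\begin{enumerate}
\item $\mathrm{MA}$ and $2^{\aleph_0}=\kappa$;
\item the reals have a $\Delta^2_1$ well-ordering.
\end{enumerate}
\end{theorem}

\section{Overview}

Let the pairs from $\omega_1$ be colored with $0$ and $1$. Then $\omega_1$ may be a countable union of $0$-homogeneous sets, or a countable union of $1$-homogeneous sets, but not both. If the coloring is Cohen generic, either alternative can be forced by a c.c.c.\ poset. So a block of $\omega$ generic colorings is a place where c.c.c.\ forcing can write any one real.

We add $\kappa$ such blocks $c_\alpha$, and make the sequence of blocks definable. To do this we assign a cardinal $\lambda_i$ to each bit $c(i)$ of the sequence. An Easton product, forced beforehand, adds $\lambda_i^{++}$ subsets to \emph{every} $\lambda_i$. We pass to the inner model $W$ that retains these subsets only when $c(i)=1$.

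Over $W$ we run the usual iteration for MA. A proper initial segment of it has size less than $\kappa$, and so some block is still Cohen generic over it. Hence we can write every real into some block along the way. The reals are ordered by the first block in which they are written. The posets used for MA may write reals into other blocks, but this does no harm, since a block never holds two reals.

Four textbook results are used, and each is stated where it is needed: Easton's theorem, the intermediate model theorem, the basic properties of finite support iterations, and almost disjoint coding.

\section{Two ways of coding}

The first way codes a bit at a regular cardinal $\lambda>\aleph_1$. Let $\Phi(\lambda)$ be the statement:
\begin{quote}
there are $\lambda^{++}$ functions from $\lambda$ to $\lambda$, any two of which agree only on a bounded subset of $\lambda$.
\end{quote}
It passes upward between models with the same cardinals. As usual, $\Add(\lambda,\lambda^{++})$ adds $\lambda^{++}$ subsets of $\lambda$ by conditions of size less than $\lambda$.

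\begin{lemma}\label{phi}
Let $\lambda>\aleph_1$ be regular.
\begin{enumerate}
\item If $2^{<\lambda}=\lambda$, then $\Add(\lambda,\lambda^{++})$ forces $\Phi(\lambda)$.
\item If $2^\lambda=\lambda^+$, then $\Phi(\lambda)$ fails in every c.c.c.\ extension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The forcing preserves cardinals and adds no bounded subsets of $\lambda$. Fix an injection $e$ from these bounded sets into $\lambda$, and take the functions $\gamma\mapsto e(a\cap\gamma)$ for the $\lambda^{++}$ generic sets $a\subseteq\lambda$.

(2) For each $f:\lambda\to\lambda$ in the extension there is $S:\lambda\to[\lambda]^{\le\aleph_0}$ in the ground model with $f(\gamma)\in S(\gamma)$ for all $\gamma$. There are only $\lambda^+$ such $S$. So in a family witnessing $\Phi(\lambda)$, some $\aleph_1$ functions would share the same $S$. As $\lambda>\aleph_1$ is regular, these functions take pairwise distinct values at any large enough $\gamma$. But $S(\gamma)$ is countable.
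\end{proof}

The second way codes a real. Put $J=\omega\times[\omega_1]^2$, and call a function $b:J\to2$ a \emph{block}. Given a block $b$ and a real $x$, consider partial functions $h$ from $\omega\times\omega_1$ to $\omega$ such that
\begin{equation}\label{hom}
\zeta\ne\eta\ \text{ and }\ h(n,\zeta)=h(n,\eta)\quad\Longrightarrow\quad b(n,\{\zeta,\eta\})=x(n).
\end{equation}
We say that $b$ \emph{codes} $x$ if some total $h$ satisfies (\ref{hom}).

\begin{lemma}\label{unique}
A block codes at most one real.
\end{lemma}

\begin{proof}
Let $h$ and $h'$ witness that $b$ codes $x$ and $x'$. Given $n$, the map $\zeta\mapsto(h(n,\zeta),h'(n,\zeta))$ takes the same value at some $\zeta\neq\eta$ in $\omega_1$. Then $x(n)=b(n,\{\zeta,\eta\})=x'(n)$.
\end{proof}

Let $D(b,x)$ be the poset of finite $h$ satisfying (\ref{hom}), ordered by extension. Any point can be added to the domain of a condition by giving it an unused value. So if $D(b,x)$ is c.c.c., it forces that $b$ codes $x$. Below, \emph{Cohen generic} means generic for the poset of finite partial functions into $2$.

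\begin{lemma}\label{ccc}
If the block $b$ is Cohen generic over a model $M$ of ZFC, and $x\in M$ is a real, then $D(b,x)$ is c.c.c.\ in $M[b]$.
\end{lemma}

\begin{proof}
Work in $M$, and suppose that $s$ forces the conditions $\dot h_\gamma$, $\gamma<\omega_1$, to be pairwise incompatible. Choose $s_\gamma\supseteq s$ that decides $\dot h_\gamma$ to be $h_\gamma$ and contains all the values of $b$ which (\ref{hom}) demands for $h_\gamma$. Choose a finite $F_\gamma\subseteq\omega_1$ with $\dom(s_\gamma)\subseteq\omega\times[F_\gamma]^2$ and $\dom(h_\gamma)\subseteq\omega\times F_\gamma$.

Uncountably many $F_\gamma$ form a $\Delta$-system, with root $F$ say. Among them find $\gamma\ne\delta$ with
\[
s_\gamma\rest(\omega\times[F]^2)=s_\delta\rest(\omega\times[F]^2)
\quad\text{and}\quad
h_\gamma\rest(\omega\times F)=h_\delta\rest(\omega\times F);
\]
there are only countably many possible restrictions. Then $s_\gamma\cup s_\delta$ and $h=h_\gamma\cup h_\delta$ are functions. Consider a demand $b(n,\{\zeta,\eta\})=x(n)$ made by (\ref{hom}) for $h$. If $\{\zeta,\eta\}$ is included in $F_\gamma$ or in $F_\delta$, the demand is already met by $s_\gamma$ or $s_\delta$. Otherwise $s_\gamma\cup s_\delta$ is undefined at $(n,\{\zeta,\eta\})$, and we give it the value $x(n)$ there. The resulting extension of $s$ forces that $h$ is a condition extending both $\dot h_\gamma$ and $\dot h_\delta$, a contradiction.
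\end{proof}

\section{Construction of the extension}

From now on $V$ and $\kappa$ are as in the theorem. Let $I=\kappa\times J$. Order its elements $(\alpha,n,\{\zeta,\eta\})$, where $\zeta<\eta$, by the lexicographic order of $(\alpha,\eta,\zeta,n)$. Each $\{\alpha\}\times J$ is then an interval of type $\omega_1$, and $I$ has type $\kappa$. If $i$ is the $\xi$th element of $I$, set
\[
\lambda_i=\aleph_{2\cdot\xi+2}.
\]
These are regular cardinals in $[\aleph_2,\kappa)$, and $\lambda_j^{++}\le\lambda_i$ when $j$ precedes $i$.

For $X\subseteq I$ in $V$, let $Q_X$ be the Easton product of the posets $\Add(\lambda_i,\lambda_i^{++})$, $i\in X$. Thus $Q_I\cong Q_X\times Q_{I\setminus X}$. We need the following case of Easton's theorem (\cite{Ea}; see \cite[VIII, \S4]{Ku}).
\begin{quote}
$Q_X$ preserves cofinalities, keeps $\kappa$ inaccessible, adds no $\omega_1$-sequences of elements of $V$, and forces $2^{\lambda_i}=\lambda_i^+$ for $i\in I\setminus X$.
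\end{quote}
(Recall the reason. At a regular $\lambda<\kappa$ the product splits into a $\lambda^+$-c.c.\ part and a $\lambda^+$-closed part, and all new $\lambda$-sequences come from the first. That part has size at most $\lambda^{++}$, and at most $\lambda$ if $\lambda=\lambda_i$ with $i\notin X$. Since $|Q_X|\le\kappa$, GCH is needed only below $\kappa$.)

Let $K=\langle K_i\mid i\in I\rangle$ be $Q_I$-generic over $V$, and let $c:I\to2$ be Cohen generic over $V[K]$. Write $c_\alpha$ for the block $c(\alpha,\cdot)$. Define
\[
W=V\big[c,\langle K_i\mid c(i)=1\rangle\big].
\]
Here we use the intermediate model theorem \cite[Chapter 15]{Je}: if $B\subseteq V$ is a set in a generic extension of $V$, then there is a least transitive model $V[B]$ of ZFC that includes $V$ and contains $B$, and it is a generic extension of $V$.

We have $V[c]\subseteq W\subseteq V[K][c]$, and all these models have the cofinalities of $V$. Counting names gives $\kappa^{<\kappa}=\kappa$ in $V[K][c]$, and so this holds in $W$ too.

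\begin{lemma}\label{up}
A c.c.c.\ poset of $W$ is c.c.c.\ in $V[K][c]$.
\end{lemma}

\begin{proof}
We may assume that the conditions are ordinals, so it suffices to show that every $f:\omega_1\to\mathrm{On}$ in $V[K][c]$ lies in $V[c]$. In $V[K]$, a name for $f$ is given by $\aleph_1$ countable antichains of Cohen conditions, labeled with ordinals. This name is in $V$, because $K$ adds no $\omega_1$-sequences.
\end{proof}

The next two lemmas say that the blocks can be read in c.c.c.\ extensions of $W$, and that a small forcing does not use them up.

\begin{lemma}\label{read}
Let $P$ be a c.c.c.\ poset of $W$, and let $G\subseteq P$ be generic over $V[K][c]$. Then $W[G]$ has the cofinalities of $V$, and for all $i\in I$,
\[
c(i)=1\quad\text{iff}\quad W[G]\models\Phi(\lambda_i).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{up}, $V[K][c][G]$ has the cofinalities of $V$. Hence so does every model in between.

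If $c(i)=1$, then $V[K_i]\subseteq W[G]$, and $\Phi(\lambda_i)$ holds in $V[K_i]$ by Lemma \ref{phi}(1). So it holds in $W[G]$.

If $c(i)=0$, let $M=V[\langle K_j\mid j\ne i\rangle]$, a model of $2^{\lambda_i}=\lambda_i^+$. Then $W\subseteq M[c]$ by the minimality of $W$. In particular $P\in M[c]$, and $P$ is c.c.c.\ there by Lemma \ref{up}. Thus $M[c][G]$ is a c.c.c.\ extension of $M$. By Lemma \ref{phi}(2), $\Phi(\lambda_i)$ fails in $M[c][G]$, and so it fails in the submodel $W[G]$.
\end{proof}

\begin{lemma}\label{fresh}
In $W$, let $P$ be a c.c.c.\ poset of size less than $\kappa$, and let $\dot x$ be a $P$-name for a real. Then for some $\alpha<\kappa$, $P$ forces over $W$ that $D(c_\alpha,\dot x)$ is c.c.c.
\end{lemma}

\begin{proof}
We may assume that $P$ is an ordering of an ordinal and that $\dot x$ is a nice name, so that both are given by a bounded subset of $\kappa$. A nice Cohen name in $V[K]$ for this subset mentions fewer than $\kappa$ coordinates. Hence, for some $\alpha<\kappa$,
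\[
P,\dot x\in U=V[K][\langle c_\beta\mid\beta\ne\alpha\rangle].
\]
Given $p\in P$, let $G\ni p$ be generic over $V[K][c]=U[c_\alpha]$, and let $x\in U[G]$ be the value of $\dot x$. By the product lemma, $c_\alpha$ is Cohen generic over $U[G]$. By Lemma \ref{up}, $\omega_1$ is preserved. So Lemma \ref{ccc} shows that $D(c_\alpha,x)$ is c.c.c.\ in $U[G][c_\alpha]$, and therefore in the submodel $W[G]$. Thus no $p$ forces the contrary over $W$.
\end{proof}

Now define in $W$ a finite support iteration $\langle P_\beta\mid\beta\le\kappa\rangle$ of c.c.c.\ posets, following Solovay and Tennenbaum (\cite{ST}; see \cite[VIII, \S\S5--6]{Ku}). Each iterand is presented as an ordering of an ordinal below $\kappa$, and conditions are finite functions with ordinal values. So $|P_\beta|<\kappa$ for $\beta<\kappa$, and $|P_\kappa|\le\kappa$. In any such iteration every $P_\beta$ is c.c.c., and every bounded subset of $\kappa$ in the final model appears at a stage before $\kappa$.

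Since $\kappa^{<\kappa}=\kappa$, the usual bookkeeping lets us treat, for every $\beta<\kappa$, each nice $P_\beta$-name of the following two kinds at some stage $\gamma\ge\beta$.
\begin{enumerate}
\item[(a)] A name for a binary relation on an ordinal below $\kappa$. At stage $\gamma$ we force with this relation if it is a c.c.c.\ partial order, and trivially otherwise.
\item[(b)] A name $\dot x$ for a real. At stage $\gamma$ we force with a copy of $D(c_\alpha,\dot x)$, where $\alpha$ is the least ordinal given by Lemma \ref{fresh} for $P_\gamma$ and $\dot x$.
\end{enumerate}

Let $G\subseteq P_\kappa$ be generic over $V[K][c]$. Our model is $W[G]$.

\section{The proof of the theorem}

The model $W[G]$ is a two-step generic extension of $V$, and it has the same cofinalities by Lemma \ref{read}. Counting names gives $2^{\aleph_0}\le\kappa$.

Suppose that we are given in $W[G]$ a c.c.c.\ poset and fewer than $\kappa$ dense sets. By passing to an elementary substructure we may assume that the poset is an ordering of an ordinal below $\kappa$. The poset and the dense sets then appear at some stage $\beta<\kappa$, and (a) treats the poset at some stage $\gamma\ge\beta$. It is c.c.c.\ at that stage because it is c.c.c.\ at the end, so a filter meeting the dense sets is added. Hence MA holds and $2^{\aleph_0}=\kappa$.

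We work in $W[G]$ from here on. By (b), every real $x$ is coded by some $c_\alpha$. Let $\alpha(x)$ be the least such $\alpha$. By Lemma \ref{unique} this map is one-to-one, so
\[
x\prec y\quad\text{iff}\quad\alpha(x)<\alpha(y)
\]
defines a well-ordering of the reals. It remains to compute its complexity.

Put $\mu_\alpha=\aleph_{\omega_1\cdot(\alpha+1)}$ for $\alpha<\kappa$. These cardinals are strictly increasing and below $\kappa$, and $\lambda_i^{++}<\mu_\alpha$ for all $i\in\{\alpha\}\times J$. We consider structures $\langle\mu,<,x\rangle$, where $\mu$ is an ordinal and the real $x$ is read as a unary predicate on the finite ordinals. Second-order quantifiers range over all relations on $\mu$ of a given finite arity.

\begin{lemma}\label{theta}
There is a second-order sentence $\theta$ such that, for all $\mu<\kappa$ and all reals $x$,
\[
\langle\mu,<,x\rangle\models\theta\quad\text{iff}\quad\text{for some $\alpha$, $\mu=\mu_\alpha$ and $c_\alpha$ codes $x$.}
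\]
\end{lemma}

\begin{proof}
Second-order logic over $\langle\mu,<\rangle$ can say that an ordinal is a cardinal, and can compare order types of definable well-orderings. So it defines $\omega$, $\omega_1$ and the map $i\mapsto\lambda_i$, as far as these lie below $\mu$, and it can say that $\mu=\mu_\alpha$. If $\lambda^{++}<\mu$, it also expresses $\Phi(\lambda)$, which asks for a function from $\lambda^{++}\times\lambda$ to $\lambda$ with a first-order property. Let $\theta$ say:
\begin{quote}
there are $\alpha$ and $h:\omega\times\omega_1\to\omega$ such that $\mu=\mu_\alpha$ and, whenever $\zeta\ne\eta$ and $h(n,\zeta)=h(n,\eta)$, we have $x(n)=1$ iff $\Phi(\lambda_{(\alpha,n,\{\zeta,\eta\})})$.
\end{quote}
By Lemma \ref{read}, the requirement on $h$ is exactly (\ref{hom}) for $b=c_\alpha$.
\end{proof}

The last lemma is a form of Solovay's trick. For $r\subseteq2^{<\omega}$, let $[r]$ be the set of reals with infinitely many initial segments in $r$. Almost disjoint coding (\cite{JS,MS}; see \cite[II, \S2]{Ku}), applied to branches of $2^{<\omega}$, gives the following.
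\begin{quote}
Under MA, if $Y\subseteq X\subseteq2^\omega$ and $|X|<2^{\aleph_0}$, then $Y=X\cap[r]$ for some $r\subseteq 2^{<\omega}$.
\end{quote}

\begin{lemma}\label{star}
There is a first-order formula $\theta^*(t,x)$ with the following property. If $\lhd$ is any well-ordering of the reals, $\mu<\kappa$, and $t$ is the $\mu$th real in $\lhd$, then for all reals $x$,
\[
\langle H(\aleph_1),\in,\lhd\rangle\models\theta^*(t,x)\quad\text{iff}\quad\langle\mu,<,x\rangle\models\theta.
\]
\end{lemma}

\begin{proof}
We translate $\theta$, identifying $\mu$ with $T=\{u\mid u\lhd t\}$. Restrict the first-order quantifiers to $T$, and replace $<$ by $\lhd$. Read the unary predicate at $u$ as ``for some $n$ with $x(n)=1$, $u$ has exactly $n$ predecessors''. Replace a quantifier over $k$-ary relations $R$ by a quantifier over sets $r\subseteq2^{<\omega}$, and $R(u_1,\dots,u_k)$ by $u_1\oplus\dots\oplus u_k\in[r]$, where $\oplus$ interleaves reals. Since $|T^k|<\kappa=2^{\aleph_0}$, almost disjoint coding shows that every $k$-ary relation on $T$ is represented by some $r$. So the translation preserves truth.
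\end{proof}

Let $\psi(x,y)$ be the formula
\[
\exists t\,\big(\theta^*(t,x)\ \wedge\ \forall u\unlhd t\ \neg\theta^*(u,y)\big),
\]
where $t$ and $u$ range over reals. Take any well-ordering $\lhd$ of the reals. Its order type is at least $\kappa$. By Lemmas \ref{theta} and \ref{star}, for each real $x$ the $\lhd$-first $t$ satisfying $\theta^*(t,x)$ is the one in position $\mu_{\alpha(x)}$. What $\theta^*$ says at positions $\ge\kappa$, if there are any, does not affect this. Hence $\psi(x,y)$ holds in $\langle H(\aleph_1),\in,\lhd\rangle$ iff $x\prec y$, whichever $\lhd$ was taken. That is,
\begin{align*}
x\prec y\quad&\text{iff}\quad\exists\lhd\ \big(\lhd\text{ well-orders the reals}\ \wedge\ \psi(x,y)\big)\\
&\text{iff}\quad\forall\lhd\ \big(\lhd\text{ well-orders the reals}\ \rightarrow\ \psi(x,y)\big).
\end{align*}
Every $\omega$-sequence of reals belongs to $H(\aleph_1)$, so ``$\lhd$ well-orders the reals'' is first-order there. The two definitions are therefore $\Sigma^2_1$ and $\Pi^2_1$, without parameters, and the theorem is proved.\qed

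\end{document}
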